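\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,accents,tikz}

\newcommand{\re}{\mathbb{R}}
\newcommand{\R}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tz}{\Theta}
\newcommand{\ls}{\lesssim}
\newcommand{\dia}[1]{\accentset{\diamond}{#1}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\res}{re}

\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{cor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{rem}[satz]{Remark}

\begin{document}

\title{Complex Interpolation of Lizorkin-Triebel-Morrey Spaces:\\ the Full Range of Parameters}
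\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complex interpolation space of two arbitrary Lizorkin-Triebel-Morrey spaces, on $\R$ and on bounded Lipschitz domains. No relation between the parameters is assumed, and quasi-Banach spaces are admitted. On domains we obtain necessary and sufficient conditions for the result to be a diamond space. The main tool is an explicit quasi-norm for the Calder\'on product of two Morrey spaces which does not require the Lemari\'e-Rieusset condition.
\end{abstract}

MSC subject class: 46B70, 46E35

\section{Introduction and Main Results}

The scale of Lizorkin-Triebel spaces is stable under Calder\'on's first complex method. If $\min(q_0,q_1)<\infty$, then
\[
[F^{s_0}_{p_0,q_0}(\R),F^{s_1}_{p_1,q_1}(\R)]_\tz=F^s_{p,q}(\R),
\]
see \cite{fj,kmm}. This article deals with the counterpart of this formula for the spaces $\ce^s_{u,p,q}$, in which $L_p$ is replaced by the Morrey space $\cm^u_p$. Throughout we assume
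\begin{equation}\label{par}
0<\tz<1,\quad 0<p_i\le u_i<\infty,\quad 0<q_i\le\infty,\quad s_i\in\re,\qquad i\in\{0,1\},
\end{equation}
and we define $s:=(1-\tz)s_0+\tz s_1$ and
\[
\frac1p:=\frac{1-\tz}{p_0}+\frac\tz{p_1},\qquad
\frac1u:=\frac{1-\tz}{u_0}+\frac\tz{u_1},\qquad
\frac1q:=\frac{1-\tz}{q_0}+\frac\tz{q_1}.
\]
We abbreviate $\cm_i:=\cm^{u_i}_{p_i}(\R)$ and $\ce_i:=\ce^{s_i}_{u_i,p_i,q_i}$. Interchanging the indices $0$ and $1$, with $\tz$ replaced by $1-\tz$, changes none of the intermediate spaces below.

Since the work of Lemari\'e-Rieusset \cite{LR}, interpolation formulas for these spaces have been proved under the condition
\begin{equation}\label{LR}
p_0\,u_1=p_1\,u_0,
\end{equation}
see \cite{yyz,ysy,hns19}. For a bounded Lipschitz domain $\Omega$, Zhuo, Hovemann and Sickel \cite[Thms.~1.1, 1.3]{ZHS} obtained
\begin{equation}\label{formula}
[\ce^{s_0}_{u_0,p_0,q_0}(\Omega),\ce^{s_1}_{u_1,p_1,q_1}(\Omega)]_\tz=\dia\ce^s_{u,p,q}(\Omega),
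\end{equation}
where the diamond denotes the closure of the smooth functions. They assumed \eqref{LR}, $1\le p_0<p_1$, $q_0,q_1\ge1$, $q<\infty$, and one of the three conditions
\[
0\le s_0<s_1;\qquad 0<s_0=s_1\ \text{ and }\ q_1\le q_0;\qquad s_0-\frac d{u_0}>s_1-\frac d{u_1}.
\]
They also disproved \eqref{formula} on a part of the line $s_0-d/u_0=s_1-d/u_1$. Our first result gives the exact range of validity.

\begin{satz}\label{main1}
Let $\Omega\subset\R$ be a bounded Lipschitz domain (a bounded interval if $d=1$). Assume \eqref{par}, with the indices chosen such that $u_0\le u_1$. Then \eqref{formula} holds if and only if \eqref{LR} and at least one of the following conditions are satisfied:
\begin{itemize}
\item[(a)] $s_0<s_1$;
\item[(b)] $s_0-d/u_0>s_1-d/u_1$;
\item[(c)] $s_0=s_1$, $u_0<u_1$, $q_1\le q_0$ and $q_1<\infty$;
\item[(d)] $p_0=u_0$, and in addition $s_0\ne s_1$ or $q<\infty$.
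\end{itemize}
If \eqref{LR} fails, then $[\ce_0(\Omega),\ce_1(\Omega)]_\tz$ is not a closed subspace of any Lizorkin-Triebel-Morrey space on $\Omega$.
\end{satz}

Case (d) concerns the classical spaces. The diagram shows the situation for $p_0<u_0<u_1$ under \eqref{LR}, depending on the position of $(1/u_1,s_1)$. Formula \eqref{formula} fails in the whole triangle left open in \cite{ZHS} and on its lower edge. On the upper edge the answer depends on $q_0$ and $q_1$.

\begin{center}
\begin{tikzpicture}[thick,scale=0.85]
\fill[gray!20] (0,0.4)--(7,3)--(0,3)--cycle;
\draw[->] (0,0)--(8.5,0) node[below] {$1/u$};
\draw[->] (0,0)--(0,4.3) node[left] {$s$};
\draw (0,0.4) node[left] {$s_0-d/u_0$}--(7,3)--(0,3) node[left] {$s_0$};
\draw[dotted] (7,0) node[below] {$1/u_0$}--(7,4.2);
\fill (7,3) circle (2pt);
\node at (3.3,3.6) {\eqref{formula} holds};
\node at (1.8,2.2) {\eqref{formula} fails};
\node at (5,0.9) {\eqref{formula} holds};
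\end{tikzpicture}
\end{center}

It remains to identify the interpolation space when \eqref{formula} fails. We start with the Calder\'on product
\[
X:=\cm_0^{1-\tz}\,\cm_1^\tz .
\]
It equals $\cm^u_p(\R)$ under \eqref{LR} and is strictly smaller otherwise, see \cite{lyy} and \cite{ysy}. We put
\[
\alpha_i:=d\Big(1-\frac{p_i}{u_i}\Big),\qquad
\fm g(x):=\sup_{Q\ni x}\ \ell(Q)^{-\alpha_1}\int_Q|g(y)|^p\,dy .
\]
Here and below $P$ and $Q$ are dyadic cubes, and $\ell(Q)$ is the side length of $Q$. Note that \eqref{LR} means $\alpha_0=\alpha_1$.

\begin{satz}\label{main2}
Assume \eqref{par}, with the indices chosen such that $\alpha_0\le\alpha_1$. For a measurable function $g$ let
\begin{equation}\label{star}
\|g|X\|^*:=\sup_P\Big(\ell(P)^{-\alpha_0}\int_P|g(x)|^p\,\big(\fm g(x)\big)^{\frac{\tz p_0}{(1-\tz)p_1}}\,dx\Big)^{\frac{1-\tz}{p_0}} .
\end{equation}
Then $\|g|X\|\le\|g|X\|^*\le 4^{(1-\tz)/p_0}\,\|g|X\|$.
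\end{satz}

Let $(f_j)_{j=0}^\infty$ be the Littlewood-Paley decomposition of $f\in\cs'(\R)$ and let
\begin{equation}\label{G}
G:=\Big(\sum_{j=0}^\infty2^{jsq}|f_j|^q\Big)^{1/q}.
\end{equation}
By $F^s_{X,q}(\R)$ we denote the space of all $f$ with $\|f|F^s_{X,q}(\R)\|:=\|G|X\|<\infty$. Under \eqref{LR} this is $\ce^s_{u,p,q}(\R)$. At the points where $f_j\neq0$ we define
\begin{equation}\label{rho}
\rho_j:=2^{j(s_1-s_0)}\;G^{\frac p{p_0}-\frac p{p_1}}\;
\Big(\frac{2^{js}|f_j|}{G}\Big)^{\frac q{q_0}-\frac q{q_1}}\;
(\fm G)^{\frac1{(1-\tz)p_1}},
\end{equation}
where $q/q_i:=1$ if $q=\infty$. At all other points we put $\rho_j:=1$.

\begin{satz}\label{main3}
Assume \eqref{par}, with the indices chosen such that $\alpha_0\le\alpha_1$.

{\rm(i)} The space $[\ce_0(\R),\ce_1(\R)]_\tz$ consists of all $f\in F^s_{X,q}(\R)$ such that
\begin{equation}\label{tail}
\lim_{N\to\infty}\Big\|\Big(\sum_{j=0}^\infty2^{jsq}\,|f_j|^q\,\chi_{\{\rho_j\notin[1/N,N]\}}\Big)^{1/q}\,\Big|X\Big\|=0 .
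\end{equation}
Its quasi-norm is equivalent to that of $F^s_{X,q}(\R)$. The third factor in \eqref{rho} may be omitted if $s_0\ne s_1$, and the fourth may be omitted if \eqref{LR} holds.

{\rm(ii)} Let $\Omega$ be as in Theorem \ref{main1}. Then $[\ce_0(\Omega),\ce_1(\Omega)]_\tz$ consists of the restrictions to $\Omega$ of the distributions in {\rm(i)}. It is a closed subspace of $F^s_{X,q}(\Omega)$, with an equivalent quasi-norm.
\end{satz}

In the interior of the shaded triangle, for instance, $X=\cm^u_p(\R)$ and one may take $\rho_j=2^{j(s_1-s_0)}G^{p/p_0-p/p_1}$. There \eqref{tail} says that the frequencies $j$ which matter at a point $x$ stay close to a fixed multiple of $\log G(x)$.

With $F^s_{X,q}$ in place of $\ce^s_{u,p,q}$, formula \eqref{formula} survives without \eqref{LR}. Again we can give the exact range.

\begin{satz}\label{main4}
Let $\Omega$ be as in Theorem \ref{main1} and assume \eqref{par}. Then
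\begin{equation}\label{formula2}
[\ce_0(\Omega),\ce_1(\Omega)]_\tz=\dia F^s_{X,q}(\Omega)
\end{equation}
holds if and only if, possibly after interchanging the indices $0$ and $1$, one of the following conditions is satisfied:
\begin{itemize}
\item[(A)] $s_0<s_1$, \ $s_0-\frac d{u_0}<s_1-\frac d{u_1}$ \ and \ $s_1-s_0\ge\frac d{u_1}\big(1-\frac{p_1}{p_0}\big)$;
\item[(B)] $s_0=s_1$, $u_0<u_1$, $p_0\le p_1$, $q_1\le q_0$ and $q_1<\infty$;
\item[(C)] $p_0=u_0$, and in addition $s_0\ne s_1$ or $q<\infty$.
\end{itemize}
\end{satz}

For Sobolev-Morrey spaces this has the following consequence.

\begin{cor}\label{SM}
Let $\Omega$ be as in Theorem \ref{main1}. Let $1<p_0\le p_1$, $p_i\le u_i$, $u_0<u_1<\infty$ and $m_0,m_1\in\N_0$ with $m_0\le m_1$. With $s:=(1-\tz)m_0+\tz m_1$ we have
\[
[W^{m_0}\cm^{u_0}_{p_0}(\Omega),W^{m_1}\cm^{u_1}_{p_1}(\Omega)]_\tz=\dia F^s_{X,2}(\Omega).
\]
\end{cor}

These results answer Problems 1, 2, 3, 4 and 8 in \cite[Section~7]{ZHS}. Those concern the failure of \eqref{LR}, the triangle, the spaces on $\R$, the case $q_0=q_1=\infty$ and the quasi-Banach range, respectively. The case $p_0=p_1$ of Corollary \ref{SM} is the test case proposed in Problem 1.

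Section \ref{s2} collects the definitions and the known facts we rely on. Section \ref{s3} is the core of the article. There we prove Theorem \ref{main2}, describe the closure of the intersection in the Calder\'on product and construct the counterexamples. The remaining theorems are derived in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain comments and open problems.

\subsection*{Notation}

The dyadic cubes are $Q_{j,m}:=2^{-j}(m+[0,1)^d)$ with $j\in\Z$ and $m\in\Z^d$. We call $j$ the level of $Q_{j,m}$. We write $\|(c_j)_j|\ell^s_q\|:=(\sum_{j\ge0}2^{jsq}|c_j|^q)^{1/q}$, and all such sums are read as suprema if $q=\infty$. For a lattice $Z$ of functions on $\R$, the lattice $Z(\ell^s_q)$ consists of all sequences $(g_j)_{j\ge0}$ such that $x\mapsto\|(g_j(x))_j|\ell^s_q\|$ belongs to $Z$. By $M$ we denote the Hardy-Littlewood maximal operator, and $M_rg:=(M|g|^r)^{1/r}$. As usual, $\cd$ stands for the test functions and $\cf$ for the Fourier transform. We write $A\ls B$ if $A\le CB$ with an inessential constant $C$, and $A\asymp B$ if $A\ls B\ls A$.

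\section{Smoothness Morrey spaces}\label{s2}

\subsection{Morrey spaces}

We use the dyadic form of the Morrey quasi-norm, which is equivalent to the one with balls.

\begin{defi}
Let $0<p\le u<\infty$. The space $\cm^u_p(\R)$ consists of all measurable $g$ with
\[
\|g|\cm^u_p(\R)\|:=\sup_P|P|^{\frac1u-\frac1p}\Big(\int_P|g(x)|^p\,dx\Big)^{1/p}<\infty .
\]
\end{defi}

Thus $\|g|\cm_i\|\le1$ means $\int_P|g|^{p_i}\le\ell(P)^{\alpha_i}$ for all $P$.

\begin{defi}
Let $Z_0,Z_1$ be quasi-Banach lattices of functions on the same measure space. Their Calder\'on product $Z=Z_0^{1-\tz}Z_1^\tz$ is the quasi-Banach lattice given by
\[
\|g|Z\|:=\inf\big\{\|a_0|Z_0\|^{1-\tz}\|a_1|Z_1\|^\tz:\ |g|\le a_0^{1-\tz}a_1^\tz,\ 0\le a_i\in Z_i\big\}.
\]
By $Z^\#$ we denote the closure of $Z_0\cap Z_1$ in $Z$.
\end{defi}

Multiplication by a bounded function preserves $Z^\#$. Hence $|g'|\le|g|$ and $g\in Z^\#$ imply $g'\in Z^\#$. H\"older's inequality gives $X\hookrightarrow\cm^u_p(\R)$ with constant $1$. Under \eqref{LR} the choice $a_i:=|g|^{p/p_i}$ shows $X=\cm^u_p(\R)$.

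\subsection{Lizorkin-Triebel-Morrey spaces on $\R$}

Fix $\varphi_0\in\cd(\R)$ with $\varphi_0(\xi)=1$ for $|\xi|\le1$ and $\varphi_0(\xi)=0$ for $|\xi|\ge3/2$. Let $\varphi_j:=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{-j+1}\cdot)$ for $j\in\N$, and put $f_j:=\cf^{-1}[\varphi_j\cf f]$.

\begin{defi}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\re$. The space $\ce^s_{u,p,q}(\R)$ consists of all $f\in\cs'(\R)$ with
$\|f|\ce^s_{u,p,q}(\R)\|:=\|(f_j)_j|\cm^u_p(\ell^s_q)\|<\infty$.
\end{defi}

These are quasi-Banach spaces, embedded in $B^{s-d/u}_{\infty,\infty}(\R)$. For $p>1$ and $m\in\N_0$ one has $\ce^m_{u,p,2}(\R)=W^m\cm^u_p(\R)$. See \cite[Section~2]{ZHS} and the references there.

We fix $0<r<\min(1,p_0,p_1,q_0,q_1)$ and $K>\max(|s_0|,|s_1|)$, and we put
\[
Y_i:=\cm_i(\ell^{s_i}_{q_i}),\qquad Y:=Y_0^{1-\tz}Y_1^\tz,\qquad
H\big((g_k)_k\big):=\Big(\sum_{k=0}^\infty2^{-K|j-k|}M_rg_k\Big)_{j\ge0}.
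\]

\begin{lem}\label{H}
The operator $H$ is bounded on $Y_0$, $Y_1$ and $Y$, and it maps $Y^\#$ into itself.
\end{lem}

\begin{proof}
The operator $M$ is bounded on $\cm^v_w(\ell_t)$ for $1<w\le v<\infty$ and $1<t\le\infty$, see Tang and Xu \cite{tx}. This gives the claim for $Y_i$. H\"older's inequality yields $H(a_0^{1-\tz}a_1^\tz)\le(Ha_0)^{1-\tz}(Ha_1)^\tz$, which gives the claim for $Y$. Finally, let $g\in Y$ and $g'\in Y_0\cap Y_1$. Then $Hg\le CHg'+CH(g-g')$. So $\min(Hg,CHg')$ belongs to $Y_0\cap Y_1$, and its distance from $Hg$ in $Y$ is $\ls\|g-g'|Y\|$.
\end{proof}

Let $\psi_\kappa$, $\kappa\in\{0,1\}^d$, be real tensor product Daubechies wavelets of class $C^L$, where $\psi_0$ is the scaling function. They have compact support, and for $\kappa\ne0$ their moments up to order $L$ vanish. Put $\psi_{\kappa,j,m}:=\psi_\kappa(2^j\cdot-m)$ for $j\in\N_0$ and $m\in\Z^d$, where $\kappa=0$ occurs only for $j=0$. With a sequence $\lambda=(\lambda_{\kappa,j,m})$ we associate
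\[
W\lambda:=\sum_{\kappa,j,m}\lambda_{\kappa,j,m}\,\psi_{\kappa,j,m},\qquad
\Lambda_j\lambda:=\sum_m\max_\kappa|\lambda_{\kappa,j,m}|\,\chi_{Q_{j,m}},\qquad
\Lambda\lambda:=(\Lambda_j\lambda)_j .
\]
The sequence space $e^s_{u,p,q}$ is defined by $\|\lambda|e^s_{u,p,q}\|:=\|\Lambda\lambda|\cm^u_p(\ell^s_q)\|<\infty$. For the following result we refer to Sawano \cite{sa} and Rosenthal \cite{ro}.

\begin{prop}\label{wav}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\re$. If $L$ is sufficiently large, then $W$ is an isomorphism of $e^s_{u,p,q}$ onto $\ce^s_{u,p,q}(\R)$, the series converging in $\cs'(\R)$. Its inverse is $f\mapsto\lambda(f):=(2^{jd}\langle f,\psi_{\kappa,j,m}\rangle)_{\kappa,j,m}$.
\end{prop}

We always take $L\ge K+d+d/r$, and so large that Proposition \ref{wav} applies to the finitely many spaces under consideration and that their elements are distributions of order less than $L$. We put
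\[
e_i:=e^{s_i}_{u_i,p_i,q_i},\qquad e_\tz:=e_0^{1-\tz}e_1^\tz .
\]
We also need the pointwise estimates behind Proposition \ref{wav}. They are of a standard type, compare \cite{fj}.

\begin{lem}\label{point}
For $f\in\ce^s_{u,p,q}(\R)$ we have $\Lambda\lambda(f)\ls H((f_k)_k)$ and $(|f_k|)_k\ls H(\Lambda\lambda(f))$.
\end{lem}

\begin{proof}
Let $\lambda:=\lambda(f)$ and $D(y):=1+2^{\min(j,k)}|y-2^{-j}m|$. Let $\phi_k$ be the convolution kernel of the multiplier $\varphi_k$, or the reflected kernel of $\varphi_{k-1}+\varphi_k+\varphi_{k+1}$, where $\varphi_{-1}:=0$. Taylor's formula and the vanishing moments give
\begin{equation}\label{ao}
|\phi_k*\psi_{\kappa,j,m}(y)|\ls2^{-L|j-k|}\,D(y)^{-d/r-d-1}.
\end{equation}
For $x\in Q_{j,m}$, Peetre's inequality \cite[1.3.1, 1.4.1]{t83} yields
\[
|f_k(y)|\ls(1+2^k|x-y|)^{d/r}M_rf_k(x)\ls\big(2^{|j-k|}D(y)\big)^{d/r}M_rf_k(x).
\]
We insert this and \eqref{ao} into $\lambda_{\kappa,j,m}=2^{jd}\sum_k\int f_k\,(\phi_k*\psi_{\kappa,j,m})\,dy$, where $\phi_k$ is the second kernel. The result is $|\lambda_{\kappa,j,m}|\ls\sum_k2^{-(L-d-d/r)|j-k|}M_rf_k(x)$, which is the first estimate.

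For every $y\in\R$ the definition of $M_r$ gives
\[
|\lambda_{\kappa,j,m}|\ls\big(2^{|j-k|}D(y)\big)^{d/r}M_r(\Lambda_j\lambda)(y).
\]
We insert this and \eqref{ao} into $f_k=\sum_{\kappa,j,m}\lambda_{\kappa,j,m}\,\phi_k*\psi_{\kappa,j,m}$, now with the first kernel. Since $\sum_mD(y)^{-d-1}\ls2^{d|j-k|}$, the second estimate follows.
\end{proof}

\subsection{Spaces on domains}

Let $\res$ denote the restriction of distributions to a bounded domain $\Omega$.

\begin{defi}
Let $A$ be one of the spaces $\ce^s_{u,p,q}$ or $F^s_{X,q}$. We put $A(\Omega):=\res A(\R)$ and $\|f|A(\Omega)\|:=\inf\{\|g|A(\R)\|:\res g=f\}$. The space $\dia A(\Omega)$ is the closure of $\res\cd(\R)$ in $A(\Omega)$.
\end{defi}

For Lipschitz domains this is the diamond space of \cite{ZHS}, see Lemma 5.3 there. The regularity of $\Omega$ will enter only through the following fact.

\begin{prop}\label{extension}
Let $\Omega$ be as in Theorem \ref{main1}. There is a linear operator $\ext$ on $\ce_0(\Omega)+\ce_1(\Omega)$ with $\res\ext f=f$ which is bounded from $\ce_i(\Omega)$ to $\ce_i(\R)$ for $i\in\{0,1\}$.
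\end{prop}

One can take Rychkov's operator \cite{ry}. Its boundedness is proved in \cite[Cor.~4.7]{ZHS} for $p_i,q_i\ge1$. For all parameters see Yao \cite{yao}, where $\ce^s_{u,p,q}$ appears as $F^{s,\tau}_{p,q}$ with $\tau=1/p-1/u$. As usual, a partition of unity leads from special to bounded Lipschitz domains.

\section{The Calder\'on product of Morrey spaces}\label{s3}

\subsection{Proof of Theorem \ref{main2}}

Put $\eta:=\tz p/p_1$ and $t:=1/(1-\eta)$. Then
\[
1-\eta=\frac{(1-\tz)p}{p_0},\qquad t-1=\frac{\tz p_0}{(1-\tz)p_1},\qquad
\alpha:=d\Big(1-\frac pu\Big)=(1-\eta)\alpha_0+\eta\alpha_1 .
\]
The functional $\|\cdot|X\|^*$ is homogeneous of degree one.

{\em Step 1.} Let $\|g|X\|^*<\infty$. Then $0<\fm g<\infty$ almost everywhere on $\{g\ne0\}$. On this set we define
\begin{equation}\label{fac}
g_0:=\big(|g|^p\,(\fm g)^{t-1}\big)^{1/p_0},\qquad g_1:=\big(|g|^p/\fm g\big)^{1/p_1},
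\end{equation}
and we put $g_0=g_1=0$ elsewhere. Then $|g|=g_0^{1-\tz}g_1^\tz$ and $\|g_0|\cm_0\|^{1-\tz}=\|g|X\|^*$. On each cube $P$ we have $\fm g\ge\ell(P)^{-\alpha_1}\int_P|g|^p$. Hence $\int_Pg_1^{p_1}\le\ell(P)^{\alpha_1}$, that is, $\|g_1|\cm_1\|\le1$. This proves $\|g|X\|\le\|g|X\|^*$.

{\em Step 2.} Let $\|g|X\|<1$ and $w:=|g|^p$. Then $w\le w_0^{1-\eta}w_1^\eta$ with functions $w_i\ge0$ such that $\int_Qw_i\le\ell(Q)^{\alpha_i}$ for all $Q$. In particular, $\int_Qw\le\ell(Q)^\alpha$. Fix $P$, and let $\fm_P$ be defined like $\fm g$, but using only the cubes $Q\subset P$. Since $\alpha\le\alpha_1$, we have
\[
\fm g\le\max\big(\ell(P)^{\alpha-\alpha_1},\,\fm_P\big)\qquad\text{on }P .
\]
The first term contributes
\begin{equation}\label{large}
\ell(P)^{(\alpha-\alpha_1)(t-1)}\int_Pw\le\ell(P)^{-\eta(\alpha_1-\alpha_0)+\alpha}=\ell(P)^{\alpha_0}.
\end{equation}

For the second term we use the finite measure $d\mu:=w_1\,dx$ on $P$. Let $h:=w/w_1$, with $h:=0$ where $w_1=0$. Then $w\,dx=h\,d\mu$ and $h^tw_1\le w_0$. Because of $\mu(Q)\le\ell(Q)^{\alpha_1}$ we have $\fm_P\le M_\mu h$, where $M_\mu$ is the dyadic maximal operator on $P$ with respect to $\mu$. By Doob's inequality its norm on $L_t(\mu)$ is at most $t/(t-1)$. So H\"older's inequality gives
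\[
\int_Pw\,\fm_P^{\,t-1}\,dx\le\int_Ph\,(M_\mu h)^{t-1}\,d\mu
\le\Big(\frac t{t-1}\Big)^{t-1}\int_Ph^t\,d\mu\le3\int_Pw_0\le3\,\ell(P)^{\alpha_0}.
\]
Together with \eqref{large} this yields $\|g|X\|^*\le4^{(1-\tz)/p_0}$. \qed

\begin{rem}\label{fatou}\rm
(i) The passage to the maximal operator of an auxiliary measure is a familiar device in two-weight inequalities, see Sawyer \cite{saw}.

(ii) By \eqref{star} and Fatou's lemma, $|g|\le\liminf_n|g^n|$ implies $\|g|X\|\ls\liminf_n\|g^n|X\|$ for any sequence of functions $g^n$.
\end{rem}

\subsection{The closure of the intersection}

Membership in $Z^\#$ can be read off from any one factorization. For Morrey spaces satisfying \eqref{LR}, truncations of this kind were used by Hakim, Nakamura and Sawano \cite{hns17}.

\begin{lem}\label{trunc}
Let $Z=Z_0^{1-\tz}Z_1^\tz$ and $|g|\le a_0^{1-\tz}a_1^\tz$ with $0\le a_i\in Z_i$. Put
\[
A_N:=\{a_0>Na_1\}\cup\{a_1>Na_0\}.
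\]
Then $g-g\chi_{A_N}\in Z_0\cap Z_1$, and $g\chi_{A_N}\to0$ in $Z_0+Z_1$. Moreover, $g\in Z^\#$ if and only if $\|g\chi_{A_N}|Z\|\to0$.
\end{lem}

\begin{proof}
Outside $A_N$ we have $|g|\le\min(N^\tz a_0,N^{1-\tz}a_1)$. On the two parts of $A_N$ we have $|g|\le N^{-\tz}a_0$ and $|g|\le N^{\tz-1}a_1$, respectively. This proves everything except the necessity of the last condition. For $g'\in Z_0\cap Z_1$ we use $|g|\le|g-g'|+\min(|g|,|g'|)$ to get
\[
|g|\chi_{A_N}\le|g-g'|+(N^{-\tz}a_0)^{1-\tz}|g'|^\tz+|g'|^{1-\tz}(N^{\tz-1}a_1)^\tz .
\]
Hence $\limsup_N\|g\chi_{A_N}|Z\|\ls\|g-g'|Z\|$. For $g\in Z^\#$ the right-hand side can be made arbitrarily small.
\end{proof}

In the next lemma $(f_j)_j$ is an arbitrary sequence of measurable functions, and $G$ and $\rho_j$ are given by \eqref{G} and \eqref{rho}.

\begin{lem}\label{vector}
We have $Y=X(\ell^s_q)$. If $\alpha_0\le\alpha_1$, then a sequence $(f_j)_j\in Y$ belongs to $Y^\#$ if and only if \eqref{tail} holds. The omissions stated in Theorem \ref{main3}{\rm(i)} are allowed.
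\end{lem}

\begin{proof}
{\em Step 1.} H\"older's inequality gives $Y\hookrightarrow X(\ell^s_q)$. Conversely, let $G=G_0^{1-\tz}G_1^\tz$ with $0\le G_i\in\cm_i$. Put
\[
a_{i,j}:=2^{-js_i}\Big(\frac{2^{js}|f_j|}G\Big)^{q/q_i}G_i
\]
where $f_j\ne0$, and $a_{i,j}:=0$ elsewhere. Then $|f_j|=a_{0,j}^{1-\tz}a_{1,j}^\tz$ and $\|(a_{i,j})_j|\ell^{s_i}_{q_i}\|\le G_i$. Hence $Y=X(\ell^s_q)$.

If $G_0,G_1$ are taken from \eqref{fac} with $g=G$, then $a_{0,j}/a_{1,j}=\rho_j$ wherever $f_j\neq0$. So Lemma \ref{trunc} gives the description of $Y^\#$. Under \eqref{LR} we may take $G_i:=G^{p/p_i}$ instead, which removes the fourth factor.

{\em Step 2.} Let $s_0\ne s_1$. We show that $Y^\#$ depends on $q_0,q_1$ only through $q$. Then we may replace both by $q$, which removes the third factor. Let $(f_j)_j\in Y_0\cap Y_1$ and $g_i:=\|(f_j)_j|\ell^{s_i}_{q_i}\|$. Where the sequence does not vanish, put $\tau_j:=2^{j(s_0-s_1)}g_1/g_0$. Then
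\[
2^{js}|f_j|\le g_0^{1-\tz}g_1^\tz\,\min(\tau_j^{-\tz},\tau_j^{1-\tz}).
\]
Summing two geometric series we see that $(f_j\chi_{\{1/N\le\tau_j\le N\}})_j$ tends to $(f_j)_j$ in $Y$. At each point this truncated sequence has at most $C(1+\log N)$ nonzero entries. So it belongs to $\cm_0(\ell^{s_0}_{t_0})\cap\cm_1(\ell^{s_1}_{t_1})$ for all $t_0,t_1\in(0,\infty]$. The claim follows.
\end{proof}

\begin{prop}\label{iso}
We have $\|\lambda|e_\tz\|\asymp\|\Lambda\lambda|Y\|$, and $\lambda\in e_\tz^\#$ if and only if $\Lambda\lambda\in Y^\#$. The map $W$ is an isomorphism of $e_\tz$ onto $F^s_{X,q}(\R)$. It maps $e_\tz^\#$ onto the set of all $f\in\cs'(\R)$ with $(f_j)_j\in Y^\#$.
\end{prop}

\begin{proof}
Clearly $\|\Lambda\lambda|Y\|\le\|\lambda|e_\tz\|$. Conversely, let $\Lambda_j\lambda\le g_{0,j}^{1-\tz}g_{1,j}^\tz$ with $(g_{i,j})_j\in Y_i$. Define sequences $a_0,a_1$ by
\[
(a_i)_{\kappa,j,m}:=\Big(2^{jd}\int_{Q_{j,m}}g_{i,j}(x)^r\,dx\Big)^{1/r}.
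\]
Then $|\lambda|\le a_0^{1-\tz}a_1^\tz$ by H\"older's inequality, and $\Lambda a_i\ls H((g_{i,j})_j)$. Lemma \ref{H} gives $\|\lambda|e_\tz\|\ls\|\Lambda\lambda|Y\|$.

Now we apply Lemma \ref{trunc} to this factorization of $\lambda$ and to $\Lambda\lambda\le(\Lambda a_0)^{1-\tz}(\Lambda a_1)^\tz$. Since $a_i$ does not depend on $\kappa$, the two resulting criteria are equivalent. This proves the assertion on $e^\#_\tz$.

Finally, $e_\tz\hookrightarrow e^s_{u,p,q}$ and $F^s_{X,q}(\R)\hookrightarrow\ce^s_{u,p,q}(\R)$. So the assertions on $W$ follow from Proposition \ref{wav} and Lemmas \ref{H} and \ref{point}.
\end{proof}

\subsection{Approximation by finite sequences}

We say that $\lambda$ is supported in a set $B\subset\R$ if $\lambda_{\kappa,j,m}=0$ unless $Q_{j,m}\subset B$. By $T_N\lambda$ we denote the sequence obtained from $\lambda$ by replacing the entries with $j<N$ by zero.

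\begin{lem}\label{pos}
Assume one of the conditions {\rm(A), (B), (C)} of Theorem \ref{main4}. If $\lambda\in e_0\cap e_1$ is supported in a bounded set, then $\|T_N\lambda|e_\tz\|\to0$.
\end{lem}

\begin{proof}
Put $g_i:=\|\Lambda\lambda|\ell^{s_i}_{q_i}\|\in\cm_i$. We may assume $\|g_1|\cm_1\|\le1$.

{\em Step 1.} Assume (C). The functions $G_N:=\|\Lambda T_N\lambda|\ell^s_q\|$ are bounded by $g_0^{1-\tz}g_1^\tz$ and tend to zero almost everywhere. This is clear if $q<\infty$. If $s_0\ne s_1$, it follows from $s<\max(s_0,s_1)$. Hence $G_N=h_N^{1-\tz}g_1^\tz$ with $0\le h_N\le g_0$ and $h_N\to0$ almost everywhere. Since $\cm_0=L_{p_0}(\R)$, dominated convergence gives $\|G_N|X\|\to0$.

{\em Step 2.} Assume (A) or (B), and put $h_N:=\|\Lambda T_N\lambda|\ell^{s_0}_{q_0}\|$. In both cases $h_N\to0$ wherever $g_1<\infty$. We claim that
\begin{equation}\label{hed}
h_N\ls g_1^\nu\qquad\text{for some }\nu\text{ with }\ 0<\nu<\frac{u_1}{u_0},\quad\nu\le\frac{p_1}{p_0}.
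\end{equation}
Under (B) we take $\nu=1$. Under (A) we use Hedberg's argument \cite{he}. The three inequalities in (A) say that $\nu_0:=1-(s_1-s_0)u_1/d$ satisfies $\nu_0<1$, $\nu_0<u_1/u_0$ and $\nu_0\le p_1/p_0$. Choose a positive $\nu\ge\nu_0$ with the same three properties. Testing the Morrey quasi-norm of $g_1$ on $Q_{j,m}$ gives $2^{js_1}\Lambda_j\lambda\le2^{jd/u_1}$. Therefore
\[
2^{js_0}\Lambda_j\lambda\le2^{-j(1-\nu)d/u_1}\min\big(g_1,2^{jd/u_1}\big).
\]
Splitting the sum over $j$ at $2^{jd/u_1}=g_1$ we obtain \eqref{hed}.

By \eqref{hed} and H\"older's inequality,
\[
|P|^{\frac1{u_0}-\frac1{p_0}}\|h_N|L_{p_0}(P)\|\ls|P|^{\frac1{u_0}}\Big(\frac1{|P|}\int_Pg_1^{p_1}\Big)^{\nu/p_1}\le|P|^{\frac1{u_0}-\frac\nu{u_1}} .
\]
We use this for $|P|<\varepsilon$ and find
\[
\|h_N|\cm_0\|\ls\varepsilon^{\frac1{u_0}-\frac\nu{u_1}}+\varepsilon^{\frac1{u_0}-\frac1{p_0}}\|h_N|L_{p_0}(\R)\| .
\]
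The first exponent is positive. Since $g_1$ has bounded support, $g_1^\nu\in L_{p_0}(\R)$, and so the last term tends to zero as $N\to\infty$. Thus $\|T_N\lambda|e_0\|\to0$. It remains to note that $\|T_N\lambda|e_\tz\|\le\|T_N\lambda|e_0\|^{1-\tz}\|\lambda|e_1\|^\tz$.
\end{proof}

\subsection{Some test sequences}\label{test}

Our counterexamples are built from sets of Cantor type. Such sets are a common source of examples for Morrey spaces, compare \cite{LR}. Let $P$ be a cube of level $k\ge0$, let $n\in\N_0$ and $0\le\gamma\le d$. Start with $P$. For $m=0,\dots,n-1$, keep exactly $2^{\lfloor\gamma(m+1)\rfloor-\lfloor\gamma m\rfloor}$ of the $2^d$ children of each cube kept at level $k+m$. Let $E=E(P,n,\gamma)$ be the union of the $2^{\lfloor\gamma n\rfloor}$ cubes kept at level $k+n$.

\begin{lem}\label{cantor}
Let $0<w\le v<\infty$ and $\beta:=d(1-w/v)$. With constants independent of $P$ and $n$ we have
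\[
\|\chi_E|\cm^v_w(\R)\|\asymp2^{-(k+n)d/v}\,2^{n(\gamma-\beta)_+/w},\qquad
\|\chi_E|X\|\asymp\|\chi_E|\cm_0\|^{1-\tz}\|\chi_E|\cm_1\|^\tz .
\]
\end{lem}

\begin{proof}
All cubes of a given level which meet $E$ do so in sets of equal measure. At level $k+m$ with $0\le m\le n$, this measure is $\asymp2^{\gamma(n-m)-(k+n)d}$. Larger and smaller cubes do not increase the supremum, because $0\le\beta<d$. Hence
\[
\|\chi_E|\cm^v_w(\R)\|^w\asymp\max_{0\le m\le n}2^{(k+m)\beta+\gamma(n-m)-(k+n)d},
\]
which is the first assertion. For the second we may assume $\alpha_0\le\alpha_1$. The equality of the measures shows that $\fm\chi_E=\|\chi_E|\cm_1\|^{p_1}$ on $E$. Now apply Theorem \ref{main2}.
\end{proof}

For $j\ge k+n$ and $J\in\N$, let $b=b(E,j,J)$ be a sequence with $\Lambda_lb=2^{-ls}\chi_E$ for $j\le l<j+J$ and $\Lambda_lb=0$ otherwise. We allow $J>1$ only if $s_0=s_1$. Proposition \ref{iso} and Lemma \ref{cantor} give
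\begin{equation}\label{block}
\|b|e_i\|=2^{j(s_i-s)}J^{1/q_i}\|\chi_E|\cm_i\|,\qquad
\|b|e_\tz\|\asymp\|b|e_0\|^{1-\tz}\|b|e_1\|^\tz .
\end{equation}

\begin{lem}\label{neg}
Suppose that none of {\rm(A), (B), (C)} holds, for either order of the indices. Let $P_*$ be a cube of level $k_*\ge0$. Then there is a sequence $\lambda\in e_0\cap e_1$, supported in $P_*$, with $\inf_N\|T_N\lambda|e_\tz\|>0$.
\end{lem}

\begin{proof}
{\em Step 1.} If $s_0=s_1$ and $q=\infty$, take $\lambda$ with $\Lambda_j\lambda=2^{-js}\chi_{P_*}$ for all $j\ge k_*$ and $\Lambda_j\lambda=0$ otherwise. From now on we exclude this case. Since (C) fails, we then have $\alpha_0,\alpha_1>0$. Put
\[
\delta:=s_0-s_1,\qquad\delta_u:=\frac d{u_0}-\frac d{u_1},\qquad\delta_p:=\frac d{u_1}\Big(\frac{p_1}{p_0}-1\Big),
\]
and choose the order of the indices such that $\delta\le\delta_u$. At least one of the following cases occurs:
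\begin{gather*}
\text{(I)}\ \ \delta=\delta_u;\qquad\text{(II)}\ \ 0<\delta<\delta_u;\qquad\text{(III)}\ \ \delta_p<\delta<\delta_u;\\
\text{(IV)}\ \ \delta=0<\delta_u\ \text{ and }\ q_0<q_1 .
\end{gather*}
Indeed, if (I)--(III) fail, then $\delta<\delta_u$ and $\delta\le\min(0,\delta_p)$. As (A) fails, $\delta=0$. Hence $u_0<u_1$ and $p_0\le p_1$. As (B) fails and $q<\infty$, we get $q_0<q_1$.

{\em Step 2.} Choose pairwise disjoint cubes $P_k\subset P_*$ of level $k$, for $k>k_*$. Let $b_k:=b(E(P_k,n,\alpha_1),j,J)$, where $n,j,J$ depend on $k$. Since $(\alpha_1-\alpha_0)/p_0=\delta_u-\delta_p$, Lemma \ref{cantor} and \eqref{block} yield
\[
\frac{\|b_k|e_0\|}{\|b_k|e_1\|}\asymp J^{\frac1{q_0}-\frac1{q_1}}\;2^{\,j\delta-(k+n)\delta_u+n(\delta_u-\delta_p)_+}.
\]
The following choices satisfy $j\ge k+n$ and make this ratio $\asymp1$, uniformly in $k$:
\[
\begin{array}{llll}
\text{(I)}&n=0,&j=k,&J=1;\\[2pt]
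\text{(II)}&n=0,&j=\lceil k\delta_u/\delta\rceil,&J=1;\\[2pt]
\text{(III)}&n=\lceil k(\delta_u-\delta)/(\delta-\delta_p)\rceil,&j=k+n,&J=1;\\[2pt]
\text{(IV)}&n=0,&j=k,&J=\lceil2^{k\delta_u/(1/q_0-1/q_1)}\rceil .
\end{array}
\]
By \eqref{block}, the normalized sequences $\tilde b_k:=b_k/\|b_k|e_0\|$ have quasi-norm $\asymp1$ in each of the spaces $e_0$, $e_1$ and $e_\tz$.

{\em Step 3.} Put $\lambda:=\sum_k\tilde b_k$ and $g_i:=\|\Lambda\lambda|\ell^{s_i}_{q_i}\|$. If a cube $P$ lies in some $P_k$, then $\int_Pg_i^{p_i}\ls\ell(P)^{\alpha_i}$ by Step 2. Any other cube $P$ contains each $P_k$ that it meets. Since $\alpha_i>0$, we then have
\begin{equation}\label{sum}
\int_Pg_i^{p_i}\ls\sum_{k:\,2^{-k}\le\ell(P)}2^{-k\alpha_i}\ls\ell(P)^{\alpha_i}.
\end{equation}
Thus $\lambda\in e_0\cap e_1$. On the other hand, $\|T_N\lambda|e_\tz\|\ge\|\tilde b_k|e_\tz\|\gtrsim1$ for every $k>\max(N,k_*)$.
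\end{proof}

\section{Interpolation of Lizorkin-Triebel-Morrey spaces}\label{s4}

We use Calder\'on's method \cite{ca} in its extension to quasi-Banach couples $(A_0,A_1)$ from \cite{km,kmm}. Let $S:=\{z\in\mathbb C:0<\operatorname{Re}z<1\}$. A function $\Phi:\overline S\to A_0+A_1$ is called admissible if it is bounded and continuous, if it is locally in $S$ the sum of a uniformly convergent power series, and if $t\mapsto\Phi(\nu+it)$ is bounded and continuous into $A_\nu$ for $\nu\in\{0,1\}$. We put $\|\Phi\|:=\max_\nu\sup_t\|\Phi(\nu+it)|A_\nu\|$. Then $[A_0,A_1]_\tz$ is the space of all values $\Phi(\tz)$, with the quotient quasi-norm.

For Banach lattices the next result is Shestakov's theorem \cite{sh}. For quasi-Banach lattices it is known under separability assumptions \cite{km,ek}, and for the inner variant of the method \cite{yuan}. Our spaces are in general not separable, so we give a proof. Its first estimate follows \cite{ca,km}.

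\begin{prop}\label{shest}
We have $[e_0,e_1]_\tz=e_\tz^\#$, with equivalent quasi-norms.
\end{prop}

\begin{proof}
By the choice of $r$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big\|\Big(\int|\lambda(t)|^r\,d\mu(t)\Big)^{1/r}\Big|e_\nu\Big\|^r\le\int\|\lambda(t)|e_\nu\|^r\,d\mu(t)
\end{equation}
for every $\sigma$-finite measure $\mu$. All operations on sequences are meant coordinatewise.

{\em Step 1.} Let $\Phi$ be admissible with $\|\Phi\|\le1$, and let $\lambda:=\Phi(\tz)$. The harmonic measure of $S$ at $\tz$ has the form $(1-\tz)\mu_0+\tz\mu_1$, with probability measures $\mu_\nu$ on the lines $\operatorname{Re}z=\nu$. Put
\[
a_\nu:=\Big(\int|\Phi|^r\,d\mu_\nu\Big)^{1/r},\qquad a:=a_0^{1-\tz}a_1^\tz,\qquad\rho:=a_0/a_1 .
\]
Coordinates with $a=0$ can be ignored, since there $\Phi$ vanishes identically. By \eqref{mink}, $\|a_\nu|e_\nu\|\le1$.

The function $\Psi(z):=\rho^{z-\tz}\Phi(z)$ satisfies $\int|\Psi|^rd\mu_\nu=a^r$ for both $\nu$. Each coordinate of $|\Psi|^r$ is bounded and subharmonic. So it is dominated by its Poisson integral, which equals $a^r$ at $\tz$. Hence
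\begin{equation}\label{poisson}
|\lambda|\le a_0^{1-\tz}a_1^\tz,
\end{equation}
and therefore $\|\lambda|e_\tz\|\le1$. By Harnack's inequality, $|\Psi|\ls a$ on a fixed disc around $\tz$. Cauchy's estimate gives $|\Psi(\tz+ih)-\Psi(\tz)|\ls h\,a$ for small $h>0$, uniformly in the coordinates.

{\em Step 2.} We show that $\lambda\in e_\tz^\#$. From
\[
\Phi(\tz+ih)-\Phi(\tz)=\rho^{-ih}\big(\Psi(\tz+ih)-\Psi(\tz)\big)+(\rho^{-ih}-1)\lambda
\]
we get, for small $\varepsilon>0$ and $0<h<\varepsilon$,
\begin{equation}\label{osc}
|\rho^{-ih}-1|\,|\lambda|\le|\Phi(\tz+ih)-\Phi(\tz)|+C\varepsilon a .
\end{equation}
Let $A_N$ be as in Lemma \ref{trunc}, with $\log N\ge2\pi/\varepsilon$. On $A_N$ the function $h\mapsto\rho^{-ih}$ runs through at least one full period in $(0,\varepsilon)$. So the mean of $|\rho^{-ih}-1|^r$ over this interval is bounded below by a positive constant depending only on $r$.

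We average the $r$-th power of \eqref{osc} over $h$. Then we use \eqref{poisson} for $\Phi(\cdot+ih)-\Phi$ and H\"older's inequality. This gives
\[
|\lambda|\chi_{A_N}\ls\omega_0^{1-\tz}\omega_1^\tz+\varepsilon a,\qquad
\omega_\nu^r:=\frac1\varepsilon\int_0^\varepsilon\!\int|\Phi(z+ih)-\Phi(z)|^r\,d\mu_\nu(z)\,dh .
\]
By \eqref{mink}, the continuity of $\Phi$ on the boundary lines and dominated convergence, $\|\omega_\nu|e_\nu\|\to0$ as $\varepsilon\to0$. Hence $\|\lambda\chi_{A_N}|e_\tz\|\to0$, and Lemma \ref{trunc} applies.

{\em Step 3.} Let $0\ne\lambda\in e_0\cap e_1$. We claim that there is a positive sequence $\rho$, with $\log\rho$ bounded, such that
\begin{equation}\label{bal}
\|\lambda\rho^{\tz-\nu}|e_\nu\|\ls\|\lambda|e_\tz\|,\qquad\nu\in\{0,1\}.
\end{equation}
Let $|\lambda|\le a_0^{1-\tz}a_1^\tz$ with $\|a_\nu|e_\nu\|\le2\|\lambda|e_\tz\|$. Put $\rho:=\max(1/N,\min(a_0/a_1,N))$ where $\lambda\neq0$, and $\rho:=1$ elsewhere. Then
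\[
|\lambda|\rho^\tz\le a_0+N^{-\tz}|\lambda|,\qquad|\lambda|\rho^{\tz-1}\le a_1+N^{\tz-1}|\lambda| .
\]
So \eqref{bal} holds for large $N$.

{\em Step 4.} Let $\lambda\in e_\tz^\#$ with $\|\lambda|e_\tz\|=1$. By Lemma \ref{trunc} we can split $\{\lambda\neq0\}$ into disjoint sets $B_n$, $n\in\N_0$, such that $\lambda\chi_{B_n}\in e_0\cap e_1$ and $\|\lambda\chi_{B_n}|e_\tz\|\le2^{-n}$. Define $\rho$ on $B_n$ by applying Step 3 to $\lambda\chi_{B_n}$, and let $\rho:=1$ where $\lambda=0$. Then $\|\lambda\rho^{\tz-\nu}|e_\nu\|\ls1$ by \eqref{mink}. Consider
\[
\Phi(z):=\lambda\rho^{\tz-z}=\lambda\rho^\tz\cdot\rho^{-z}\chi_{\{\rho\ge1\}}+\lambda\rho^{\tz-1}\cdot\rho^{1-z}\chi_{\{\rho<1\}} .
\]
In both products the second factor is bounded by $1$ on $\overline S$ and is an analytic $\ell_\infty$-valued function on $S$. So $\Phi$ is bounded and analytic with values in $e_0+e_1$.

Each $\Phi\chi_{B_n}$ is continuous into $e_0\cap e_1$, because $\log\rho$ is bounded on $B_n$. The series $\sum_n\Phi\chi_{B_n}$ converges uniformly in $e_0+e_1$ on $\overline S$, and uniformly in $e_\nu$ on $\operatorname{Re}z=\nu$. Hence $\Phi$ is admissible, with $\Phi(\tz)=\lambda$ and $\|\Phi\|\ls1$.
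\end{proof}

In the remaining proofs we write $\ci(\R):=[\ce_0(\R),\ce_1(\R)]_\tz$ and $\ci(\Omega):=[\ce_0(\Omega),\ce_1(\Omega)]_\tz$.

\subsection{Proof of Theorem \ref{main3}}

{\em Step 1.} Propositions \ref{wav} and \ref{shest} give $\ci(\R)=W(e^\#_\tz)$, with equivalent quasi-norms. So (i) follows from Proposition \ref{iso} and Lemma \ref{vector}.

{\em Step 2.} The operators $\ext$ and $\res$ map admissible functions to admissible functions. Hence $\ci(\Omega)=\res\ci(\R)$ and
\[
\|f|\ci(\Omega)\|\asymp\|\ext f|F^s_{X,q}(\R)\|,\qquad f\in\ci(\Omega).
\]
Moreover, $\Pi:=\ext\circ\res$ is a bounded projection on $\ci(\R)$. It follows that $\ci(\Omega)$ is complete and that $\ce_0(\Omega)\cap\ce_1(\Omega)$ is dense in it.

It remains to prove that $\Pi$ is bounded on $F^s_{X,q}(\R)$, for then the right-hand side above is equivalent to $\|f|F^s_{X,q}(\Omega)\|$. Let $g\in F^s_{X,q}(\R)$. We apply Lemma \ref{trunc} to $\lambda(g)$. This produces $g^N\in\ce_0(\R)\cap\ce_1(\R)$ with $g^N\to g$ in $\ce_0(\R)+\ce_1(\R)$ and
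\[
\|\Pi g^N|F^s_{X,q}(\R)\|\ls\|g^N|F^s_{X,q}(\R)\|\ls\|g|F^s_{X,q}(\R)\| .
\]
Since $\Pi g^N\to\Pi g$ in $\cs'(\R)$, we have $(\Pi g^N)_j\to(\Pi g)_j$ pointwise for each $j$. Remark \ref{fatou}(ii) completes the proof. \qed

\subsection{Proof of Theorem \ref{main4}}

By Theorem \ref{main3}(ii) we always have $\dia F^s_{X,q}(\Omega)\subset\ci(\Omega)$. Since the intersection is dense in $\ci(\Omega)$, formula \eqref{formula2} is equivalent to
\begin{equation}\label{incl}
\ce_0(\Omega)\cap\ce_1(\Omega)\subset\dia F^s_{X,q}(\Omega).
\end{equation}
If $g\in C^L(\R)$ is supported in a fixed ball, then $\lambda(g)$ is supported in a fixed bounded set, and its entries of level $j$ are $\ls2^{-jL}\|g|C^L\|$. Consequently
\begin{equation}\label{smooth}
\|T_N\lambda(g)|e_i\|\ls2^{-N(L-s_i)}\,\|g|C^L\|,\qquad N\in\N_0,\quad i\in\{0,1\}.
\end{equation}

{\em Step 1.} Sufficiency. Let $f\in\ce_0(\Omega)\cap\ce_1(\Omega)$. In $\lambda(\ext f)$ we replace by zero all entries whose wavelets vanish on $\Omega$. This gives a sequence $\lambda\in e_0\cap e_1$, supported in a bounded set, with $f=\res W\lambda$. By Lemma \ref{pos}, $f$ is the limit of $\res W(\lambda-T_N\lambda)$ in $F^s_{X,q}(\Omega)$. Each $W(\lambda-T_N\lambda)$ is a compactly supported $C^L$ function. By \eqref{smooth} with $N=0$, its mollifications converge to it in $\ce_0(\R)\cap\ce_1(\R)$. This proves \eqref{incl}.

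{\em Step 2.} Necessity. Choose a cube $P_*\subset\Omega$ of level $k_*\ge0$, so small that $\operatorname{supp}\psi_{\kappa,j,m}\subset\Omega$ whenever $Q_{j,m}\subset P_*$. The corresponding wavelet coefficients of a distribution depend only on its restriction $f$ to $\Omega$. Let $\pi f$ be the sequence of these coefficients, completed by zeros. By Proposition \ref{iso}, the map $\pi:F^s_{X,q}(\Omega)\to e_\tz$ is bounded. Moreover, $\pi\res W\lambda=\lambda$ if $\lambda\in e_\tz$ is supported in $P_*$. For such $\lambda$ we therefore have
\begin{equation}\label{loc}
\|\res W\lambda|F^s_{X,q}(\Omega)\|\asymp\|\lambda|e_\tz\| .
\end{equation}

By \eqref{smooth}, $\|T_N\pi f|e_\tz\|\to0$ for $f\in\res\cd(\R)$. Since the $T_N$ are contractions, this extends to all $f\in\dia F^s_{X,q}(\Omega)$. If the conditions of the theorem fail, take $\lambda$ from Lemma \ref{neg}. Then $\res W\lambda$ violates \eqref{incl}. \qed

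\medskip\noindent
{\em Proof of Corollary \ref{SM}.} Take $s_i=m_i$ and $q_0=q_1=2$. Then (A) holds if $m_0<m_1$, and (B) holds if $m_0=m_1$. \qed

\subsection{Proof of Theorem \ref{main1}}

{\em Step 1.} Assume \eqref{LR}. Then $F^s_{X,q}=\ce^s_{u,p,q}$, so \eqref{formula} and \eqref{formula2} coincide. In either order of the indices, the third inequality in (A) follows from the second. Since $u_0\le u_1$, condition (A) reduces to (a), and (A) with interchanged indices reduces to (b). Condition (B) is (c), and it cannot hold with interchanged indices. Condition (C) is (d) in either order. So the assertion follows from Theorem \ref{main4}.

{\em Step 2.} Let $\alpha_0\ne\alpha_1$, and suppose that $\ci(\Omega)$ is a closed subspace of some $\ce^\sigma_{v,w,t}(\Omega)$. By the closed graph theorem the two quasi-norms are equivalent on $\ci(\Omega)$. We take $L$ large enough for this space as well. The argument for \eqref{loc} also applies to $\ce^\sigma_{v,w,t}$. Hence $\|\lambda|e_\tz\|\asymp\|\lambda|e^\sigma_{v,w,t}\|$ for all finite sequences supported in $P_*$.

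We insert $\lambda=b(E(P_*,n,\gamma),k_*+n,1)$ and use Lemma \ref{cantor} and \eqref{block}. Then we take logarithms, divide by $n$ and let $n\to\infty$. With $\beta:=d(1-w/v)$ this gives
\[
s-\frac du+\frac{1-\tz}{p_0}(\gamma-\alpha_0)_++\frac\tz{p_1}(\gamma-\alpha_1)_+
=\sigma-\frac dv+\frac{(\gamma-\beta)_+}w,\qquad0\le\gamma\le d .
\]
Since $\alpha_0$ and $\alpha_1$ are distinct points of $[0,d)$, the left-hand side has two different positive slopes as a function of $\gamma$. The right-hand side has only one. This contradiction proves the last assertion of the theorem. In particular, \eqref{LR} is necessary for \eqref{formula}. \qed

\section{A few comments on related results}\label{s5}

{\em Morrey spaces.} Let $p_0,p_1\ge1$ and $\alpha_0\le\alpha_1$. By Shestakov's theorem, \eqref{fac} and Lemma \ref{trunc}, the space $[\cm_0,\cm_1]_\tz$ consists of all $g$ with $\|g|X\|^*<\infty$ and
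\[
\lim_{N\to\infty}\|g\chi_{\{\rho\notin[1/N,N]\}}|X\|^*=0,\qquad
\rho:=|g|^{\frac p{p_0}-\frac p{p_1}}(\fm g)^{\frac1{(1-\tz)p_1}} .
\]
This extends the descriptions in \cite{ysy,hns17}, which require \eqref{LR}. For structural results on the second complex method for Morrey couples we refer to Masty{\l}o and Sawano \cite{ms}.

\medskip\noindent
{\em Compact embeddings.} If the third inequality in (A) is made strict, one obtains the criterion of Haroske and Skrzypczak \cite{hs} for the compactness of $\ce_1(\Omega)\hookrightarrow\ce_0(\Omega)$ on smooth domains. Theorem \ref{main4} also decides all limiting cases.

\medskip\noindent
{\em Couples differing only in $q$.} Condition \eqref{tail} is not redundant even if $s_0=s_1$, $p_0=p_1<u_0=u_1$ and $q_0<q_1$. With $P_k$ as in Lemma \ref{neg}, normalize the sequences $b(P_k,k,k)$ in $e^s_{u,p,q}$, and let $\lambda$ be their sum. As in \eqref{sum}, $\lambda\in e^s_{u,p,q}$. For the nonzero entries of $\Lambda\lambda$ on $P_k$ we may take $\rho_j=k^{1/q_1-1/q_0}$, which tends to zero. So $\lambda\notin e_\tz^\#$ by Lemma \ref{vector}. Hence the identity $[\ce^s_{u,p,q_0}(\R),\ce^s_{u,p,q_1}(\R)]_\tz=\ce^s_{u,p,q}(\R)$, quoted in the introduction of \cite{ZHS}, does not hold for the first complex method when $p<u$.

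\medskip\noindent
{\em The role of the domain.} Our proofs apply to every bounded domain for which the conclusion of Proposition \ref{extension} holds. Some assumption on $\Omega$ is needed. Let $d\ge2$ and $\gamma>1$, and consider the cusp
\[
\Omega:=\{(x',x_d):\ 0<x_d<1,\ |x'|<x_d^\gamma\}.
\]
Take $s_0=0$, $q_0=q_1=2$ and $p_0,p_1>1$, and let $s_1$ be so large that $s>d/u$. Let $\phi\in\cd(\R)$ be supported in the unit ball, with $\phi(0,\dots,0,\frac12)=1$. For $f_\varepsilon:=\phi(\cdot/\varepsilon)$ and $\varepsilon\to0$ we have
\[
\|f_\varepsilon|\ce_0(\Omega)\|\ls\|f_\varepsilon|L_{u_0}(\Omega)\|=o(\varepsilon^{d/u_0}),\qquad
\|f_\varepsilon|\ce_1(\Omega)\|\ls\|f_\varepsilon|F^{s_1}_{u_1,2}(\R)\|\ls\varepsilon^{d/u_1-s_1}.
\]
On the other hand, all differences of $f_\varepsilon$ at $(0,\dots,0,\varepsilon/2)$ with step $(0,\dots,0,\varepsilon)$ have modulus one. So the embedding into $B^{s-d/u}_{\infty,\infty}(\R)$ gives $\|f_\varepsilon|\ce^s_{u,p,q}(\Omega)\|\gtrsim\varepsilon^{d/u-s}$. In view of $\|f|[A_0,A_1]_\tz\|\le\|f|A_0\|^{1-\tz}\|f|A_1\|^\tz$, formula \eqref{formula} fails on this domain, even under \eqref{LR} and (a).

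\section{Some open problems}\label{s6}

The following questions, which correspond to Problems 5--7 in \cite{ZHS}, are not settled here.

\begin{enumerate}
\item Complex interpolation of the Besov-type spaces $B^{s,\tau}_{p,q}(\Omega)$ has been studied by Zhuo \cite{zh}. Is there a counterpart of Theorem \ref{main3} for all parameters? These spaces are not built on lattices of the form $Z(\ell^s_q)$, so Lemma \ref{vector} does not apply.
\item The spaces $W^m\cm^u_1$ lie outside the scale $\ce^s_{u,p,q}$. Does Corollary \ref{SM} extend to $p_0=1<p_1$?
\item For which bounded domains does Theorem \ref{main1} hold? By Section \ref{s5}, a common extension operator suffices, while outward cusps have to be excluded.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ca} A.~P. Calder\'on, Intermediate spaces and interpolation, the complex method, Studia Math. 24 (1964), 113--190.

\bibitem{ek} M. Egert and B.~W. Kosmala, A note on complex interpolation of quasi-Banach function spaces, arXiv:2412.12769.

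\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{hns17} D.~I. Hakim, S. Nakamura and Y. Sawano, Complex interpolation of smoothness Morrey subspaces, Constr. Approx. 46 (2017), 489--563.

\bibitem{hns19} D.~I. Hakim, T. Nogayama and Y. Sawano, Complex interpolation of smoothness Triebel-Lizorkin-Morrey spaces, Math. J. Okayama Univ. 61 (2019), 99--128.

\bibitem{hs} D.~D. Haroske and L. Skrzypczak, On Sobolev and Franke-Jawerth embeddings of smoothness Morrey spaces, Rev. Mat. Complut. 27 (2014), 541--573.

\bibitem{he} L.~I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{kmm} N. Kalton, S. Mayboroda and M. Mitrea, Interpolation of Hardy-Sobolev-Besov-Triebel-Lizorkin spaces and applications to problems in partial differential equations, Contemp. Math. 445 (2007), 121--177.

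\bibitem{km} N. Kalton and M. Mitrea, Stability results on interpolation scales of quasi-Banach spaces and applications, Trans. Amer. Math. Soc. 350 (1998), 3903--3922.

\bibitem{LR} P.~G. Lemari\'e-Rieusset, Multipliers and Morrey spaces, Potential Anal. 38 (2013), 741--752; Erratum, ibid. 41 (2014), 1359--1362.

\bibitem{lyy} Y. Lu, D. Yang and W. Yuan, Interpolation of Morrey spaces on metric measure spaces, Canad. Math. Bull. 57 (2014), 598--608.

\bibitem{ms} M. Masty{\l}o and Y. Sawano, Complex interpolation and Calder\'on-Mityagin couples of Morrey spaces, Anal. PDE 12 (2019), 1711--1740.

\bibitem{ro} M. Rosenthal, Local means, wavelet bases and wavelet isomorphisms in Besov-Morrey and Triebel-Lizorkin-Morrey spaces, Math. Nachr. 286 (2013), 59--87.

\bibitem{ry} V.~S. Rychkov, On restrictions and extensions of the Besov and Triebel-Lizorkin spaces with respect to Lipschitz domains, J. London Math. Soc. (2) 60 (1999), 237--257.

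\bibitem{sa} Y. Sawano, Wavelet characterization of Besov-Morrey and Triebel-Lizorkin-Morrey spaces, Funct. Approx. Comment. Math. 38 (2008), 93--107.

\bibitem{saw} E.~T. Sawyer, A characterization of a two-weight norm inequality for maximal operators, Studia Math. 75 (1982), 1--11.

\bibitem{sh} V.~A. Shestakov, On complex interpolation of Banach spaces of measurable functions, Vestnik Leningrad. Univ. 19 (1974), 64--68.

\bibitem{tx} L. Tang and J. Xu, Some properties of Morrey type Besov-Triebel spaces, Math. Nachr. 278 (2005), 904--917.

\bibitem{t83} H. Triebel, Theory of Function Spaces, Birkh\"auser, Basel, 1983.

\bibitem{yyz} D. Yang, W. Yuan and C. Zhuo, Complex interpolation on Besov-type and Triebel-Lizorkin-type spaces, Anal. Appl. 11 (2013), 1350021.

\bibitem{yao} L. Yao, Some intrinsic characterizations of Besov-Triebel-Lizorkin-Morrey-type spaces on Lipschitz domains, J. Fourier Anal. Appl. 29 (2023); arXiv:2112.03996.

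\bibitem{yuan} W. Yuan, A note on complex interpolation and Calder\'on product of quasi-Banach spaces, arXiv:1405.5735.

\bibitem{ysy} W. Yuan, W. Sickel and D. Yang, Interpolation of Morrey-Campanato and related smoothness spaces, Sci. China Math. 58 (2015), 1835--1908.

\bibitem{zh} C. Zhuo, Complex interpolation of Besov-type spaces on domains, Z. Anal. Anwend. 40 (2021).

\bibitem{ZHS} C. Zhuo, M. Hovemann and W. Sickel, Complex interpolation of Lizorkin-Triebel-Morrey spaces on domains, Anal. Geom. Metr. Spaces 8 (2020), 268--304. Numbering refers to arXiv:2008.00256.

\end{thebibliography}

\end{document}
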